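\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Self-similar solutions of the Keller-Segel system]{Quantization analysis of self-similar solutions to the planar Keller-Segel system and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fully parabolic Keller-Segel system
\[
u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad \tau v_t=\Delta v+u,\qquad x\in\R^2,
\]
is known to have forward self-similar solutions of mass larger than $8\pi$ when $\tau$ is large, and to have none when $\tau\le\frac12$. The intermediate range, which contains the standard value $\tau=1$, was left open. We first show that the mass of the self-similar solution of height $c$ is
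\[
8\pi+16\pi(2\tau-1)\frac{\ln c}{c}+O\Big(\frac1c\Big)\qquad\text{as }c\to\infty .
\]
It follows that supercritical masses occur if and only if $\tau>\frac12$. We then prove that, for every $\tau>0$, a self-similar solution of mass at most $8\pi$ is uniquely determined by its mass. This is sharp: for $\tau>\frac12$, each mass slightly larger than $8\pi$ is carried by exactly two solutions. The proofs combine a local Pohozaev identity with pointwise estimates on the two sides of a truncation radius.
\end{abstract}

\maketitle

{\small {\bf Keywords:} Keller-Segel system; Self-similar solutions; Quantization analysis; Uniqueness.}

\section{Introduction}

This paper deals with the fully parabolic Keller-Segel system \cite{KS}
\begin{equation}\label{KS}
\left\{
\begin{aligned}
&u_t=\Delta u-\nabla\cdot(u\nabla v),&&x\in\R^2,\ t>0,\\
&\tau v_t=\Delta v+u,&&x\in\R^2,\ t>0,
\end{aligned}
\right.
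\end{equation}
where $\tau>0$ is a constant. The pair $u=t^{-1}U(x/\sqrt t)$, $v=V(x/\sqrt t)$ solves \eqref{KS} when
\begin{equation}\label{SS}
\left\{
\begin{aligned}
&\nabla\cdot\Big(\nabla U-U\nabla V+\frac y2U\Big)=0,&&y\in\R^2,\\
&\Delta V+\frac\tau2\,y\cdot\nabla V+U=0,&&y\in\R^2.
\end{aligned}
\right.
\end{equation}
By a \emph{self-similar solution} we mean a nonnegative $C^2$ solution $(U,V)$ of \eqref{SS} such that $U\not\equiv0$ and $U,V\to0$ at infinity. Its \emph{mass} is $\int_{\R^2}U\,dy$. We ask for which $\tau$ the mass can exceed $8\pi$, and when it determines the solution. We begin by recalling what is known.

For $\tau=0$, solutions with mass below $8\pi$ are global, while those with larger mass and finite second moment blow up (see \cite{BDP}). For $\tau>0$, global existence below $8\pi$ was obtained by Calvez and Corrias \cite{CC} and Mizoguchi \cite{Mi}. Above $8\pi$ the picture depends on $\tau$; for instance, Biler, Guerra and Karch \cite{BGK} found global solutions of any given mass when $\tau$ is large. The basic result on self-similar solutions is due to Naito, Suzuki and Yoshida \cite{NSY}.

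\vspace{.2cm}
\noindent\textbf{Theorem A.}
Every self-similar solution is radially symmetric about the origin. The self-similar solutions form a curve, along which the mass tends to $0$ at one end and to $8\pi$ at the other. If $0<\tau\le\frac12$, the set of their masses is $(0,8\pi)$.
\vspace{.2cm}

The curve can be parametrized by the height $c=U(0)=\max U\in(0,\infty)$ (see Section \ref{s2}). We write $M(c)$ for the mass and set $M^*(\tau)=\sup_{c>0}M(c)$. Biler, Corrias and Dolbeault \cite{BCD} discovered that the last assertion of Theorem A fails for large $\tau$.

\vspace{.2cm}
\noindent\textbf{Theorem B.}
If $\tau$ exceeds an explicit constant $\bar\tau\approx16.11$, then $M^*(\tau)>8\pi$. Moreover, $M^*(\tau)\to\infty$ as $\tau\to\infty$.
\vspace{.2cm}

The numerical computations in \cite{BCD} placed the appearance of supercritical masses between $\tau=0.62$ and $\tau=0.64$. To our knowledge the threshold has not been determined, and the inequality $M^*(\tau)>8\pi$ has not been proved even for $\tau=1$.

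A parallel question arises for the Moser-Trudinger equation $-\Delta u=\lambda ue^{u^2}$, where the energy of a concentrating solution tends to $4\pi$. Building on the radial analysis of Malchiodi and Martinazzi \cite{MM}, Mancini and Martinazzi \cite{MaM} showed that this value is approached from above on the disk. Chen, Hua, Lu, Peng and Wang \cite{CHLPW} carried the method to a noncompact space, the Poincar\'e disk. They match a Liouville bubble with a Green's function across a truncation radius. They also turn the sign of the energy deficit into the existence of solutions beyond the quantized level. We apply this idea to \eqref{SS}. Here the sign of the deficit depends on $\tau$, as our first result shows.

\begin{theorem}\label{thm1}
Let $\tau>0$. As $c\to\infty$, there hold
\[
M(c)=8\pi+16\pi(2\tau-1)\frac{\ln c}{c}+O\Big(\frac1c\Big),\qquad
M'(c)=-16\pi(2\tau-1)\frac{\ln c}{c^2}+O\Big(\frac1{c^2}\Big).
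\]
\end{theorem}

To prove Theorem \ref{thm1}, we cut the plane at $|y|\sim c^{-1/4}$. Inside, $U$ is close to a Liouville bubble. Outside, $V$ is close to $8\pi$ times the Green's function of $-\Delta-\frac\tau2y\cdot\nabla$. A Pohozaev identity converts this information into the second term of the mass. The drift in the first equation of \eqref{SS} contributes $-1$ to the factor $2\tau-1$, and the drift in the second contributes $2\tau$. Corrections of the same order are familiar from the work of Chen and Lin \cite{CL} on mean field equations.

The first application of Theorem \ref{thm1} closes the gap between Theorems A and B.

\begin{theorem}\label{thm2}
A self-similar solution of mass larger than $8\pi$ exists if and only if $\tau>\frac12$. In that case $8\pi<M^*(\tau)<\infty$ and the set of masses is $(0,M^*(\tau)]$. Every mass in $(8\pi,M^*(\tau))$ is carried by at least two self-similar solutions.
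\end{theorem}

\begin{remark}
Replacing $t$ by $t+1$, we obtain smooth global decaying solutions of \eqref{KS} with mass larger than $8\pi$ for each $\tau>\frac12$, and in particular for $\tau=1$. We also show in Proposition \ref{small} that $M^*(\tau)-8\pi$ is exponentially small as $\tau\downarrow\frac12$. This makes the true threshold hard to detect numerically.
\end{remark}

We now turn to uniqueness, which enters the study of the large time behavior of \eqref{KS}. Corrias, Escobedo and Matos \cite{CEM} proved that the mass determines the self-similar solution for all masses below $8\pi$ if $\tau\le\frac12$, and in a smaller range of masses if $\tau>\frac12$. Stability for small $\tau$ was studied by Carrapatoso and Mischler \cite{CM}. We obtain the optimal range for every $\tau$.

\begin{theorem}\label{thm3}
Let $\tau>0$. Then $M'(c)>0$ whenever $M(c)\le8\pi$. Moreover:

(i) for each $M\in(0,8\pi)$ there is exactly one self-similar solution of mass $M$;

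(ii) there is exactly one self-similar solution of mass $8\pi$ if $\tau>\frac12$, and none if $\tau\le\frac12$;

(iii) if $\tau>\frac12$, there exists $\delta>0$ such that for each $M\in(8\pi,8\pi+\delta)$ there are exactly two self-similar solutions of mass $M$.
\end{theorem}

Part (i) is an analogue of Suzuki's uniqueness theorem \cite{Su} for the mean field equation. The proof of the monotonicity has two steps.

\medskip
\noindent\textbf{Step 1.} A Sturm type argument shows that the radial derivative of $\partial_cV$ changes sign at most once. Combined with a Wronskian identity, this settles the case $\tau\ge1$.

\medskip
\noindent\textbf{Step 2.} The range $\frac12<\tau<1$ is more delicate, since the leading term of $M'(c)$ vanishes at $\tau=\frac12$. Here we use a second truncation radius, defined through the Pohozaev identity. Inside it we compare the linearized solution with the generator of dilations, and outside it we use Step 1.

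\medskip
We do not know whether there are exactly two solutions for every mass in $(8\pi,M^*(\tau))$. Of the results quoted above, the proofs use only the radial symmetry in Theorem A.

Section \ref{s2} reduces \eqref{SS} to an ODE system and collects the identities we need. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}. An integral inequality needed in Step 2 is proved in Appendix \ref{sa}.

\vspace{.2cm}
\noindent{\bf Notations.} The positive constants $C$, and those implicit in $O(\cdot)$, depend only on $\tau$. They are uniform for $\tau$ in compact subsets of $(0,\infty)$. A prime denotes $d/dz$ unless another variable is displayed, and $\int_0^zf$ stands for $\int_0^zf(s)\,ds$.

\section{Auxiliary facts}\label{s2}

\subsection{Reduction to an ODE system}
Let $(U,V)$ be a self-similar solution. It is radial by Theorem A. As in \cite{BCD}, we use cumulated quantities. With $r=|y|$, set
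\[
z=\frac{r^2}4,\qquad p=2U,\qquad S=-r\frac{dV}{dr},\qquad a=2c .
\]
The first equation of \eqref{SS} integrates to $U_r-UV_r+\frac r2U=0$, and the system becomes
\begin{equation}\label{ode}
p'=-\Big(1+\frac S{2z}\Big)p,\qquad S'=p-\tau S,\qquad p(0)=a,\quad S(0)=0.
\end{equation}
This is equivalent to the Volterra system
\begin{equation}\label{volt}
S(z)=\int_0^ze^{-\tau(z-s)}p(s)\,ds,\qquad p(z)=a\exp\Big(-z-\int_0^z\frac{S(s)}{2s}\,ds\Big).
\end{equation}
By the contraction principle, \eqref{volt} has a unique local solution for each $a>0$, and it depends smoothly on $a$. Both $p$ and $S$ are positive for $z>0$, and $e^zp$ is decreasing. Hence the solution is global, $p\le ae^{-z}$, and $S$ decays exponentially. Conversely, $U=p/2$ and $V=\int_z^\infty\frac{S(s)}{2s}ds$ define a self-similar solution. Thus the self-similar solutions correspond bijectively to $a\in(0,\infty)$.

At a zero of $S'$ we have $S''=p'<0$. Therefore $S$ is \emph{unimodal}: $S'$ has exactly one zero, is positive before it and is negative after it. Put
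\[
\varphi=\int_0^zp,\qquad \mu=\int_z^\infty p,\qquad q=zp,\qquad m=m(a)=\int_0^\infty p .
\]
Then $M(c)=2\pi m(2c)$, $0<m(a)\le a$, and
\begin{equation}\label{phiS}
\varphi=S+\tau\int_0^zS .
\end{equation}

\begin{lemma}\label{lemS}
If $\tau\le1$, then $q<S(1-\frac S4)$ on $(0,\infty)$. In particular, $S<4$.
\end{lemma}

\begin{proof}
Let $w=q/S$ and $f=w-1+\frac S4$. Then $f(0)=0$, and \eqref{ode} gives
\[
zf'=-wf-(1-\tau)zw-\frac\tau4zS .
\]
So $f'<0$ at every $z>0$ where $f\ge0$. This forces $f<0$ on $(0,\infty)$.
\end{proof}

\subsection{A local Pohozaev identity}
Define
\begin{equation}\label{defk}
k=z-\frac\tau2\int_0^zS,\qquad \bar k=\frac1\varphi\int_0^zpk,\qquad g=1-z-\frac S2=1-\frac\varphi2-k .
\end{equation}
The two expressions for $g$ agree by \eqref{phiS}. From \eqref{ode} we have $q'=pg$. Integrating over $(0,z)$, and then letting $z\to\infty$, we get
\begin{equation}\label{poh}
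q=\varphi-\frac{\varphi^2}4-\varphi\bar k,\qquad m-\frac{m^2}4=\int_0^\infty pk .
\end{equation}
As long as $\varphi<4$, we set $\omega=4-\varphi$ and $\theta=4\bar k/\omega$. Then
\begin{equation}\label{theta}
q=\frac{\varphi\omega}4(1-\theta),\qquad z\theta'=(1-\theta)\Big(k-\theta\Big(1-\frac\varphi2\Big)\Big).
\end{equation}
The second formula is obtained by differentiating $\theta=\frac4{\varphi\omega}\int_0^zpk$.

\subsection{The linearized system}
Let
\[
\psi=a\,\partial_a\ln p,\qquad \Sigma=a\,\partial_aS,\qquad \Phi=a\,\partial_a\varphi .
\]
These functions satisfy
\begin{equation}\label{lin}
\psi'=-\frac\Sigma{2z},\qquad \Sigma'=p\psi-\tau\Sigma,\qquad \Phi'=p\psi,\qquad \psi(0)=1,\quad\Sigma(0)=\Phi(0)=0 .
\end{equation}
Since $\int_s^\infty e^{-\tau(t-s)}t^{-1}dt\le C(1+|\ln s|)$, we have
\[
|\psi(z)|\le1+C\int_0^z(1+|\ln s|)\,ae^{-s}|\psi(s)|\,ds .
\]
Gronwall's inequality gives $|\psi|\le e^{Ca}$. Hence $m$ is of class $C^1$, and $\Sigma$ decays exponentially.

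Write $\dot m=am'(a)$ and $\varrho=\Sigma/q$, so that $\varrho(0)=1$ and $\psi'=-p\varrho/2$. Then
\begin{equation}\label{mdot1}
\dot m=\lim_{z\to\infty}\Phi(z)=\int_0^\infty p\psi=\tau\int_0^\infty\Sigma .
\end{equation}
An integration by parts gives $\int_0^\infty p\psi=m+\int_0^\infty\mu\psi'$. Since $\int_0^\infty p\mu=m^2/2$, we also have
\begin{equation}\label{mdot2}
\dot m=m-\frac{m^2}4+\frac12\int_0^\infty p\mu(1-\varrho).
\end{equation}

\begin{lemma}\label{lemrho}
The function $N=e^{\tau z}z^2p\varrho'$ satisfies $N(0)=0$ and
\[
N=e^{\tau z}\big(q\psi-(g+\tau z)\Sigma\big),\qquad N'=e^{\tau z}\Sigma\Big(1-\tau-\frac\tau2S\Big).
\]
\end{lemma}

\begin{proof}
Since $zq'=qg$, we have $z^2p\varrho'=z\Sigma'-g\Sigma$. This gives the first formula. Differentiating it and using $(e^{\tau z}\Sigma)'=e^{\tau z}p\psi$, we find
\[
e^{-\tau z}N'=\tau q\psi+pg\psi-\frac p2\Sigma-(g+\tau z)p\psi-(g'+\tau)\Sigma .
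\]
The terms containing $\psi$ cancel, and $g'=-1-\frac p2+\frac\tau2S$. This gives the second formula.
\end{proof}

\section{Quantization analysis of self-similar solutions}\label{s3}

In this section $a$ is large. The inner variable, the truncation point and the matching error are
\[
x=\frac{az}4,\qquad z_a=a^{-1/2},\qquad \eta=a^{-1/2}\ln a .
\]

\begin{lemma}\label{inner}
On $(0,z_a]$ we have $\varphi<4$ and
\[
\frac\varphi{4-\varphi}=x\big(1+O(\eta)\big),\qquad p=\frac a{(1+x)^2}\big(1+O(\eta)\big).
\]
\end{lemma}

\begin{proof}
Let $Y=\varphi/\omega$, so that $Y/x\to1$ as $z\to0$. Consider the largest interval $(0,z_1]\subset(0,z_a]$ on which $\varphi<4$ and $\frac12\le Y/x\le2$. There $S<\varphi<4$, so $|k|\le Cz\le CY/a$. Using $\varphi$ as the variable of integration, we get
\[
|\bar k|\le\frac C{a\varphi}\int_0^\varphi\frac{s\,ds}{4-s}\le\frac Ca\ln(1+Y).
\]
Since $\omega=4/(1+Y)$, it follows that
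\[
|\theta|\le\frac Ca(1+Y)\ln(1+Y)\le Cz\ln(2+x)\le Cz\ln a .
\]
By \eqref{theta}, $zY'/Y=4q/(\varphi\omega)=1-\theta$. Hence $|\ln(Y/x)|\le C\eta$ on $(0,z_1]$, and so $z_1=z_a$ for large $a$. The formula for $p$ follows from $zp=4(1-\theta)Y(1+Y)^{-2}$.
\end{proof}

\begin{lemma}\label{outer}
On $(0,1]$ there hold
\begin{equation}\label{glob}
p=\frac a{(1+x)^2}\big(1+O(z+\eta)\big),\qquad S=4+O\Big(z+\frac1{1+x}\Big).
\end{equation}
Moreover, $p\le Ca^{-1}e^{-z}$ on $[1,\infty)$, $\mu\le C/(1+x)$ on $(0,\infty)$, and $m=4+O(z_a)$.
\end{lemma}

\begin{proof}
On $(0,z_a]$, \eqref{glob} follows from Lemma \ref{inner} and \eqref{phiS}. In particular,
\[
\varphi(z_a)=4+O(z_a),\qquad S(z_a)=4+O(z_a),\qquad z_a^2p(z_a)=\frac{16}a\big(1+O(\eta)\big).
\]
For $z_a\le z\le1$ we have $S(z)\ge e^{-\tau(z-z_a)}S(z_a)\ge4-Cz$. Since
\begin{equation}\label{z2p}
\big(\ln(z^2p)\big)'=-1+\frac{4-S}{2z},
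\end{equation}
we obtain $p\le C/(az^2)$ on $[z_a,1]$. As $e^zp$ decreases, $p\le Ca^{-1}e^{-z}$ on $[1,\infty)$.

Thus $p\le Ca(1+x)^{-2}$ everywhere, which gives the bound for $\mu$. Hence $\mu(z_a)\le Cz_a$ and $m=4+O(z_a)$. Since $S<m$, we now have $|S-4|\le Cz$ on $[z_a,1]$. Then \eqref{z2p} yields $z^2p=\frac{16}a(1+O(z+\eta))$ on this interval. Since $1/x\le4z_a$ there, \eqref{glob} follows.
\end{proof}

The next lemma controls the linearized solution.

\begin{lemma}\label{lemP}
There holds $\int_0^\infty p\mu|1-\varrho|\le C/a$.
\end{lemma}

\begin{proof}
We first work on $(0,z_a]$. As long as $|\varrho|\le2$, Lemmas \ref{lemrho} and \ref{inner} give
\[
|\varrho'|\le\frac C{z^2p}\int_0^zq\le C\frac{(1+x)^2}{x^2}\int_0^x\frac{s\,ds}{(1+s)^2}\le C\ln(2+x).
\]
By continuity, $|\varrho-1|\le Cz\ln(2+x)\le C\eta$ on the whole of $(0,z_a]$. Therefore
\[
\int_0^{z_a}p\mu|1-\varrho|\le\frac Ca\int_0^\infty\frac{x\ln(2+x)}{(1+x)^3}\,dx\le\frac Ca .
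\]
We also obtain $|\Sigma(z_a)|\le2q(z_a)\le Cz_a$ and $|\psi(z_a)|\le1+\varphi(z_a)\le5$.

Let $H=\sup_{z\ge z_a}|\psi|$, which is finite. Solving the equation for $\Sigma$ from $z_a$ and using $\mu(z_a)\le Cz_a$, we get
\[
\sup_{z\ge z_a}|\Sigma|+\int_{z_a}^\infty|\Sigma|\le Cz_a(1+H).
\]
Hence $H\le5+\int_{z_a}^\infty\frac{|\Sigma|}{2z}\,dz\le5+C\eta(1+H)$. For large $a$ this gives $H\le C$, and so $|\Sigma|\le Cz_a$ on $[z_a,\infty)$. Since $\mu\le C/(az)$, we conclude that
\[
\int_{z_a}^\infty p\mu|1-\varrho|\le\frac{\mu(z_a)^2}2+\int_{z_a}^\infty\frac{\mu|\Sigma|}z\,dz\le\frac Ca .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
By \eqref{defk} and \eqref{glob}, on $(0,1]$ we have
\[
k=-(2\tau-1)z+O\Big(z^2+\frac{\ln(1+x)}a\Big).
\]
The expansion of $p$ in \eqref{glob} gives
\[
\int_0^1zp\,dz=\frac{16}a\int_0^{a/4}\frac{x\,dx}{(1+x)^2}+O\Big(\frac{1+\eta\ln a}a\Big)=\frac{16\ln a}a+O\Big(\frac1a\Big),
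\]
together with $\int_0^1z^2p\,dz\le C/a$ and $\int_0^1p\ln(1+x)\,dz\le C$. On $[1,\infty)$ we have $|k|\le Cz$, so this interval contributes $O(1/a)$ to $\int_0^\infty pk$. The second identity in \eqref{poh} therefore reads
\begin{equation}\label{deficit}
\frac m4(m-4)=16(2\tau-1)\frac{\ln a}a+O\Big(\frac1a\Big).
\end{equation}
Since $\frac m4=1+O(a^{-1/2})$, the same expansion holds for $m-4$. By \eqref{mdot2}, \eqref{deficit} and Lemma \ref{lemP},
\[
\dot m=-16(2\tau-1)\frac{\ln a}a+O\Big(\frac1a\Big).
\]
The theorem follows, since $a=2c$, $M(c)=2\pi m$ and $cM'(c)=2\pi\dot m$.
\end{proof}

\section{Existence of solutions with supercritical mass}\label{s4}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
If $\tau\le\frac12$, then $k'=1-\frac\tau2S>0$ by Lemma \ref{lemS}. Hence $k>0$, and \eqref{poh} gives $m<4$ for every $a$. This recovers the bound in Theorem A.

Let $\tau>\frac12$. The function $M$ is continuous and positive, and $M(c)\to0$ as $c\to0$. By Theorem \ref{thm1}, $M(c)$ tends to $8\pi$ from above as $c\to\infty$. So $M$ attains its maximum $M^*(\tau)>8\pi$ at some $c^*$. By the intermediate value theorem, it takes every value in $(0,M^*(\tau))$ on $(0,c^*)$, and every value in $(8\pi,M^*(\tau))$ on $(c^*,\infty)$.
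\end{proof}

\begin{proposition}\label{small}
There is $\gamma>0$ such that $0<M^*(\tau)-8\pi\le e^{-\gamma/(2\tau-1)}$ for all $\tau>\frac12$ sufficiently close to $\frac12$.
\end{proposition}

\begin{proof}
Fix $a_1$ such that the estimates of Section \ref{s3} hold for $a\ge a_1$, uniformly in $\tau\in[\frac12,1]$. Integrating by parts in \eqref{poh}, we have
\begin{equation}\label{poh2}
m-\frac{m^2}4=\int_0^\infty\mu\Big(1-\frac\tau2S\Big)=\frac\tau2\int_0^\infty\mu(4-S)-(2\tau-1)\int_0^\infty\mu .
\end{equation}
Lemma \ref{lemS} gives $zS'<S(1-\frac S4-\tau z)$. Hence $S/(4-S)\le az/4$, and $S$ attains its maximum in $(0,2)$. Thus $S\le4a/(2+a)$. For $\tau$ close to $\frac12$ and $a\le a_1$, it follows that $\tau S<2$, and so $m<4$.

Let $a\ge a_1$. By Lemma \ref{inner}, $\mu$ and $4-S$ are bounded below by a positive constant on $(0,4/a)$. Since $S<4$ everywhere, $\int_0^\infty\mu(4-S)\ge1/(Ca)$. On the other hand, $\int_0^\infty\mu=\int_0^\infty zp\,dz\le Ca^{-1}\ln a$. So by \eqref{poh2}, $m>4$ implies $\ln a\ge1/(C(2\tau-1))$. The claim now follows from \eqref{deficit} and Theorem \ref{thm2}.
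\end{proof}

\section{Uniqueness of self-similar solutions}\label{s5}

The core of Theorem \ref{thm3} is the following statement, in which $a$ is arbitrary.

\begin{proposition}\label{mono}
Let $\tau>0$ and $a>0$. If $m\le4$, then $\dot m>0$.
\end{proposition}

We need two lemmas. The first describes the linearized solution far from the origin.

\begin{lemma}\label{sturm}
Either $\Sigma>0$ on $(0,\infty)$, or there is $z_0>0$ such that
\[
\Sigma>0\ \text{ on }(0,z_0),\qquad \Sigma<0\ \text{ on }(z_0,\infty),\qquad \psi<0\ \text{ on }[z_0,\infty).
\]
\end{lemma}

\begin{proof}
The function $\Sigma$ is positive near $0$. Suppose that it has a first zero $z_0>0$. Then $\psi$ is strictly decreasing on $(0,z_0)$, and
\begin{equation}\label{orth}
\int_0^{z_0}e^{\tau z}p\psi\,dz=e^{\tau z_0}\Sigma(z_0)=0 .
\end{equation}
So $\psi$ has exactly one zero $\zeta$ in $(0,z_0)$, and $\psi(z_0)<0$. Set
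\[
h=\frac{\tau S}p+z,\qquad J=e^{\tau z}\Big(\frac12S\Sigma+zS'\psi\Big).
\]
Using \eqref{lin} and $(e^{\tau z}S')'=e^{\tau z}p'$, we compute
\[
J'=e^{\tau z}\psi\Big(\frac12pS+S'+zp'\Big)=e^{\tau z}p\psi(1-h).
\]

Suppose that $S'(z_0)\ge0$. Then $S$, and hence $h$, is strictly increasing on $(0,z_0)$. By \eqref{orth},
\[
0\ge e^{\tau z_0}z_0S'(z_0)\psi(z_0)=J(z_0)=\int_0^{z_0}e^{\tau z}p\psi\,\big(h(\zeta)-h\big)\,dz>0,
\]
which is impossible. So $S'(z_0)<0$ and $J(z_0)>0$. By unimodality, $S'<0$ and therefore $h>1$ on $[z_0,\infty)$.

To the right of $z_0$, and as long as $\psi<0$, the function $J$ increases and $e^{\tau z}\Sigma$ decreases. At a first zero of $\psi$ beyond $z_0$ we would get $0<J=\frac12e^{\tau z}S\Sigma<0$. Hence $\psi<0$ and $\Sigma<0$ on $(z_0,\infty)$.
\end{proof}

The second lemma compares $\Phi=a\partial_a\varphi$ with $q=z\partial_z\varphi$. Put
\[
\xi=\frac\Phi q,\qquad W=q\psi-g\Phi,\qquad I=\int_0^z\Sigma .
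\]
Then $\xi(0)=1$ and $W(0)=0$. By \eqref{lin},
\begin{equation}\label{I}
\Phi=\Sigma+\tau I=I'+\tau I,\qquad\text{so that}\qquad I(z)=\int_0^ze^{-\tau(z-s)}\Phi(s)\,ds .
\end{equation}
Using also $q'=pg$ and $g'=-1-\frac p2+\frac\tau2S$, we find
\begin{equation}\label{W}
\xi'=\frac W{zq},\qquad W'=\frac\tau2pI+\Phi\Big(1-\frac\tau2S\Big)=q\xi-\frac\tau2p\,(zS\xi-I).
\end{equation}

\begin{lemma}\label{core}
Assume that $\tau<1$ and $m\le4$. Then at least one of the following holds:

(a) $\Phi>0$ and $W'>0$ on $(0,\infty)$;

(b) there is $z_1>0$ such that $\Phi>0$ on $(0,z_1]$ and $\Phi+\omega\psi\ge\frac14\xi\omega^2$ at $z_1$.
\end{lemma}

\begin{proof}
Since $\varphi<m\le4$, we have $\omega>0$ everywhere. By \eqref{W}, $W>0$ near $0$. As long as $W$ stays positive, $\xi$ is increasing, and so $\Phi>0$ and $I>0$. If $\tau\le\frac12$, then $\tau S<2$, and \eqref{W} gives $W'>0$ as long as $W>0$. So (a) holds in this case.

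Now let $\frac12<\tau<1$. Near $0$ the function $k$ is increasing, so it exceeds its weighted mean $\bar k$. Let $z_1\in(0,\infty]$ be maximal such that
\[
k>\bar k\quad\text{on }(0,z_1).
\]
Since $\bar k'=p(k-\bar k)/\varphi$, the function $\bar k$ is positive and increasing on this interval. Let $(0,z_2)$ be the largest subinterval of $(0,z_1)$ starting at $0$ on which $W>0$. We derive three estimates on $(0,z_2)$.

\vskip 0.1cm
\emph{An upper bound for $\xi'$.} As $\xi$ is increasing, \eqref{I} and \eqref{volt} give
\[
I(z)=\int_0^ze^{-\tau(z-s)}s\,\xi(s)p(s)\,ds\le zS\xi .
\]
By \eqref{W}, $W'\le q\xi$. Hence $W\le\xi\int_0^zq$, that is,
\begin{equation}\label{xiup}
0<\xi'\le\frac\xi{zq}\int_0^zq .
\end{equation}

\emph{A lower bound for $W'$.} Let $Q=\int_0^zS$ and $R=zS-Q$. Then $R'+\tau R=q-\tau Q$, and \eqref{I} gives
\[
\big(e^{\tau z}(I-\xi R)\big)'=e^{\tau z}(\tau\xi Q-\xi'R).
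\]
We claim that $\xi'R\le\frac12\xi Q$. This is clear where $R\le0$. Where $R>0$, it follows from \eqref{xiup} and Lemma \ref{lemA}. Since $\tau>\frac12$, we obtain $I\ge\xi R$, that is, $zS\xi-I\le\xi Q$. Inserting this in \eqref{W}, we get
\begin{equation}\label{Wlow}
W'\ge p\xi\Big(z-\frac\tau2Q\Big)=\frac{\Phi k}z>0 .
\end{equation}

\emph{A lower bound for $W$.} Let $D=W-\theta\Phi$, so that $D(0)=0$. We have $z\Phi'=q\psi=D+(\theta+g)\Phi$. Write $b=1-\frac\varphi2$, so that $g=b-k$ and $1+b=\frac\omega2$. By \eqref{Wlow} and \eqref{theta},
\begin{align*}
zD'+\theta D&\ge\Phi\big[k-\theta(\theta+b-k)-(1-\theta)(k-\theta b)\big]\\
&=\Phi\theta\big[2k-\theta(1+b)\big]=2\Phi\theta(k-\bar k)>0 .
\end{align*}
Since $\theta>0$, we have $D'>0$ wherever $D\le0$. Therefore
\begin{equation}\label{Wtheta}
W\ge\theta\Phi\ge\theta q\quad\text{on }(0,z_2).
\end{equation}

If $z_2<z_1$, then \eqref{Wtheta} gives $W(z_2)>0$, which contradicts the choice of $z_2$. So $z_2=z_1$. If $z_1=\infty$, then (a) follows from \eqref{Wlow}.

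If $z_1<\infty$, then $k=\bar k$ at $z_1$, and \eqref{Wtheta} gives $\psi\ge\xi(g+\theta)$ at this point. By \eqref{poh} and \eqref{defk},
\[
q+\omega(g+\theta)=\Big(\frac{\varphi\omega}4-\varphi\bar k\Big)+\omega\Big(\frac\omega2-1-k\Big)+4\bar k=\frac{\omega^2}4+\omega(\bar k-k).
\]
Multiplying by $\xi$ and evaluating at $z_1$, we obtain (b).
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{mono}}]
If $\Sigma>0$ on $(0,\infty)$, then $\dot m>0$ by \eqref{mdot1}. So we may assume that the point $z_0$ of Lemma \ref{sturm} exists. We distinguish three cases.
\vskip 0.1cm

\textbf{Case 1:} $\tau\ge1$. Lemma \ref{lemrho} shows that $\varrho'<0$ on $(0,z_0)$, while $\varrho\le0$ on $[z_0,\infty)$. Thus $\varrho<1$ on $(0,\infty)$, and \eqref{mdot2} gives $\dot m>m-m^2/4\ge0$.
\vskip 0.1cm

\textbf{Case 2:} $\tau<1$ and (a) holds. Then $\dot m=\lim_{z\to\infty}\Phi\ge0$. If $\dot m=0$, then $\Phi=-\int_z^\infty p\psi$ decays exponentially, and so $W=q\psi-g\Phi$ tends to $0$ at infinity. This contradicts $W(0)=0$ and $W'>0$.
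\vskip 0.1cm

\textbf{Case 3:} $\tau<1$ and (b) holds. It suffices to find $\bar z\ge z_0$ such that
\begin{equation}\label{goal}
\Phi(\bar z)+\omega(\bar z)\psi(\bar z)>0 .
\end{equation}
Indeed, $\psi$ is negative and increasing on $[z_0,\infty)$, and $\mu\le\omega$ because $m\le4$. Hence
\[
\dot m=\Phi(\bar z)+\int_{\bar z}^\infty p\psi\ge\Phi(\bar z)+\mu(\bar z)\psi(\bar z)\ge\Phi(\bar z)+\omega(\bar z)\psi(\bar z)>0 .
\]

If $z_1\ge z_0$, we take $\bar z=z_1$. Suppose that $z_1<z_0$, and consider
\[
\Gamma=\Phi+\omega\psi-\frac14\varrho\omega^2 .
\]
Since $\psi'=-p\varrho/2$ and $\omega'=-p$, we have
\[
\Gamma(0)=0,\qquad \Gamma'=-\frac14\omega^2\varrho' .
\]
At $z_1$, \eqref{I} gives $\xi-\varrho=\tau I/q>0$. So $\Gamma(z_1)>0$ by (b).

On $(0,z_0)$, the derivative $N'$ in Lemma \ref{lemrho} has the sign of $1-\tau-\frac\tau2S$. Since $S$ is unimodal, $N$ first increases, then decreases, and then possibly increases again. Moreover, $N(0)=0$ and $N(z_0)=e^{\tau z_0}q(z_0)\psi(z_0)<0$. Hence there is $z_*\in(0,z_0)$ such that $N$, and with it $\varrho'$, is positive on $(0,z_*)$ and negative on $(z_*,z_0]$.

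It follows that $\Gamma$ is negative on $(0,z_*]$ and increasing on $[z_*,z_0]$. Therefore $z_*<z_1$ and $\Gamma(z_0)>\Gamma(z_1)>0$. Since $\varrho(z_0)=0$, \eqref{goal} holds with $\bar z=z_0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
The first assertion is Proposition \ref{mono}. Suppose that $M(c_1)\le8\pi$. Then $M<8\pi$ on a maximal interval $(\alpha,c_1)$, and $M'>0$ there. If $\alpha>0$, then $M(\alpha)<8\pi$, which contradicts maximality. So $M$ is strictly increasing on $(0,c_1]$. In particular, each value in $(0,8\pi]$ is taken at most once.

Since $M(c)\to0$ as $c\to0$ and $M(c)\to8\pi$ as $c\to\infty$, each value in $(0,8\pi)$ is taken. This proves (i). By the proof of Theorem \ref{thm2}, the value $8\pi$ is taken if and only if $\tau>\frac12$. This proves (ii).

Let $\tau>\frac12$ and $M(c_0)=8\pi$. Then $M>8\pi$ on $(c_0,\infty)$. Choose $c_2>c_0$ such that $M'>0$ on $(0,c_2]$. By Theorem \ref{thm1}, there is $c_3>c_2$ such that $M'<0$ on $[c_3,\infty)$. Put
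\[
\delta=\min_{[c_2,c_3]}M-8\pi>0 .
\]
Each value in $(8\pi,8\pi+\delta)$ is taken once in $(0,c_2)$, once in $(c_3,\infty)$, and nowhere else. This proves (iii).
\end{proof}

\appendix

\section{An integral inequality}\label{sa}

The following inequality was used in the proof of Lemma \ref{core}.

\begin{lemma}\label{lemA}
Let $\frac12\le\tau\le1$, $Q=\int_0^zS$ and $R=zS-Q$. Then
\[
R\int_0^zq\le\frac12zqQ\qquad\text{for all }z>0 .
\]
\end{lemma}

\begin{proof}
Let $w=q/S$ and $\sigma=zS'/S=w-\tau z$, so that $\sigma(0)=1$. By Lemma \ref{lemS} and $\tau\ge\frac12$,
\begin{equation}\label{sig}
\sigma<1-\frac S4-\frac z2=\frac{1+g}2<1\qquad\text{for }z>0 .
\end{equation}
The function $j=\sigma-g$ vanishes at $0$, and
\[
zw'=-wj,\qquad zj'=-wj+(1-\tau)z+\frac12S\sigma .
\]
So on the initial interval where $\sigma>0$ we have $j>0$, and hence $\sigma'=w'-\tau<0$. Beyond this interval $\sigma\le0$, because $S$ is unimodal.

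Let $\bar\sigma=R/Q$. Since $R=\int_0^zS\sigma$, this is a weighted mean of $\sigma$ over $(0,z)$. By the preceding paragraph,
\begin{equation}\label{sigbar}
\sigma\le\bar\sigma<1\qquad\text{wherever }\bar\sigma>0 .
\end{equation}
Moreover, $zS=(1+\bar\sigma)Q$, and so $z\bar\sigma'=(1+\bar\sigma)(\sigma-\bar\sigma)$.

We must show that $F=\frac12zq-\bar\sigma P$ is nonnegative, where $P=\int_0^zq$. We have $F(0)=0$. Since $(zq)'=q(1+g)$, \eqref{sig} gives
\[
F'=\frac{1+g}2\,q-\bar\sigma q-\bar\sigma'P>(\bar\sigma-\sigma)\Big(\frac{(1+\bar\sigma)P}z-q\Big).
\]
At a point where $F<0$, we have $\bar\sigma>0$. Then \eqref{sigbar} applies, and $(1+\bar\sigma)P>2\bar\sigma P>zq$. Hence $F'>0$ wherever $F<0$. Since $F(0)=0$, we conclude that $F\ge0$.
\end{proof}

\end{document}
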